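\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\newcommand{\kf}{\mathcal F}
\newcommand{\kq}{\mathcal Q}
\newcommand{\gm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title{Sharp bounds for normal generation on stable log surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,\Delta)$ be a complex stable log surface with reduced boundary and Cartier index $I$. We show that $mI(K_X+\Delta)$ is normally generated, and not only very ample, as soon as $m\geq\max\{3,6-I\}$. None of the resulting bounds $5$, $4$ and $3$ can be lowered.

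For boundaries with fractional coefficients the same conclusion holds for all $m\geq4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Surfaces of general type degenerate to stable surfaces, and pluricanonical embeddings are the main way to describe either kind by equations. For canonical models, Bombieri \cite{Bom73} showed that $mK_X$ is very ample when $m\geq5$. For a stable log surface with reduced boundary and index $I$, Liu and Rollenske proved that $mI(K_X+\Delta)$ is very ample when $m\geq8$ \cite{LR14}, and they have recently brought this down to $m\geq5$ \cite{LR26}.

To work with such an embedding one also wants the hypersurfaces of each degree to cut out a complete linear system. An ample Cartier divisor $H$ is \emph{normally generated} if $\Sym^kH^0(H)\to H^0(kH)$ is surjective for all $k\geq1$. This implies that $H$ is very ample \cite{Mum70}, and on a normal variety it says that the embedding is projectively normal. For canonical models the question was studied by Ciliberto \cite{Cil83} and by Gallego and Purnaprajna \cite{GP99}, under hypotheses on the numerical invariants. For stable log surfaces, the closest statement we know is that the log canonical ring is generated in degree at most $12I+1$ \cite{LR14}.

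We strengthen the conclusion of the main theorem of \cite{LR26} for every index, and we lower its bound for every index greater than one.

\begin{thm}\label{thm: A}
Let $(X,\Delta)$ be a complex stable log surface of index $I$ whose boundary is reduced. Then $mI(K_X+\Delta)$ is normally generated whenever
\[
 m\geq\begin{cases}5&\text{if } I=1,\\ 4&\text{if } I=2,\\ 3&\text{if } I\geq3.\end{cases}
\]
\end{thm}

The proof has two steps. First we restrict to a curve in a very low multiple of the polarisation. This curve may be non-reduced, but it can be chosen to contain no log canonical centre, and we bound the genus of all its subcurves (Proposition~\ref{prop: genus}). A method of Franciosi \cite{Fra04} then gives the multiplication of sections on the curve. Secondly, the sections vanishing on the curve are reached by a version for reducible surfaces of Green's $H^0$-lemma \cite{Gre84} (Proposition~\ref{prop: points}). For $I=1$ this uses the theorem of \cite{LR26} on tricanonical base points, and the surfaces of volume one need separate arguments.

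For $I\geq2$ the polarisation hardly needs to be related to $K_X+\Delta$.

\begin{thm}\label{thm: B}
Let $(X,\Delta)$ be a connected projective semi-log-canonical surface over $\IC$, where $\Delta$ has rational coefficients. Let $L$ be an ample Cartier divisor such that $L-(K_X+\Delta)$ is ample. Then $mL$ is normally generated for $m\geq4$. So is $3L$, except possibly when two different components of $X$ meet along a singular curve of $L$-degree one.
\end{thm}

This covers every ample $L$ on a semi-log-canonical Calabi--Yau or del Pezzo surface. It also covers $L=I(K_X+\Delta)$ on a stable log surface with non-reduced boundary, where necessarily $I\geq2$.

None of the three bounds in Theorem~\ref{thm: A} can be lowered. For $I=1$, the $4$-canonical map of $X_{10}\subset\IP(1,1,2,5)$ has degree two \cite[Proposition~3.6]{FPR17}. In Section~\ref{sec: examples} we construct a stable surface of index two on which $3IK_X$ is not normally generated, so the exception in Theorem~\ref{thm: B} does occur. We also construct, for every odd $I\geq3$, a stable surface of index $I$ on which $2IK_X$ is not very ample. We do not know whether $3$ can be replaced by $2$ if one considers only even indices $I\geq4$.

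\section{Preliminaries}
\subsection{Log surfaces and polarisations}
Everything is defined over $\IC$, and the terminology is that of \cite{Kol13}. By a \emph{log surface} $(X,\Delta)$ we mean a connected projective semi-log-canonical (slc) pair of dimension two, where $\Delta$ is an effective $\IQ$-divisor. In particular $X$ is Cohen--Macaulay. The log surface is \emph{stable} if $K_X+\Delta$ is ample, and its \emph{index} is the least $I\geq1$ for which $I(K_X+\Delta)$ is Cartier.

Throughout we fix a log surface, an ample Cartier divisor $L$, and an integer $a\geq1$ such that
\[
 N=aL-(K_X+\Delta)\quad\text{is ample.}
\]
For a stable log surface and $L=I(K_X+\Delta)$ we take $a=2$ if $I=1$, and $a=1$ otherwise. We put $R_k=H^0(X,kL)$ and write $R_jR_k\subseteq R_{j+k}$ for the span of the products.

\subsection{Normalisation and gluing}\label{sec: gluing}
Denote by $\pi\colon\bar X\to X$ the normalisation. Its conductor ideal defines reduced curves $D\subset X$ and $\bar D\subset\bar X$, and the pair $(\bar X,\bar D+\bar\Delta)$ is log canonical. Thus $\bar D$ has at most two branches at any point, and where it has two, the different has coefficient one on both. The normalisation $D^\nu$ is the quotient of $\bar D^\nu$ by an involution $\tau$ which preserves the different. Conversely, such data with $K_{\bar X}+\bar D+\bar\Delta$ ample glue to a stable log surface \cite[Theorem~5.13]{Kol13}. For $\Delta=0$, the sections of $kK_X$ are the sections of $k(K_{\bar X}+\bar D)$ whose residue on $\bar D^\nu$ is multiplied by $(-1)^k$ under $\tau$ \cite[Proposition~5.8]{Kol13}.

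Let $g\colon S\to\bar X$ be the minimal resolution, $f=\pi\circ g$, and $D_S$ the strict transform of $\bar D$. Then
\begin{equation}\label{eq: Theta}
 f^*(K_X+\Delta)=K_S+D_S+\Theta,
\end{equation}
where the coefficients of $\Theta$ lie in $[0,1]$.

\subsection{slc strata and vanishing}
An \emph{slc centre} is the image of a log canonical centre of $(\bar X,\bar D+\bar\Delta)$, and a \emph{stratum} is an slc centre or an irreducible component of $X$. Let $W$ be a reduced union of strata, possibly $X$ itself. By \cite[Theorems~1.7, 1.11 and~1.13]{Fuj14}, $W$ is seminormal, and
\begin{equation}\label{eq: vanishing}
 H^i(X,\ki_W(M))=0=H^i(W,M)\qquad(i>0)
\end{equation}
for each Cartier divisor $M$ with $M-(K_X+\Delta)$ ample. In particular $R_k\to H^0(W,kL)$ is onto for $k\geq a$. We also need Kodaira vanishing \cite[Corollary~6.6]{KSS10}:
\begin{equation}\label{eq: Kodaira}
 H^i(X,-M)=0\qquad(i<2,\ M\text{ ample and Cartier}).
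\end{equation}

Let $\Sigma$ be the set of zero-dimensional slc centres, and put
\[
 \kq=\pi_*\ko_{\bar X}/\ko_X=\pi_*\ko_{\bar D}/\ko_D.
\]

\begin{lem}\label{lem: local}
Over $X\setminus\Sigma$ the surface $\bar X$ has rational singularities, the curves $\bar D$, $D$ and $\lfloor\Delta\rfloor$ are smooth, and $\bar D\to D$ is a flat double cover.
\end{lem}
\begin{proof}
Over $X\setminus\Sigma$ the pair $(\bar X,\bar D+\bar\Delta)$ is plt. So $\bar X$ has quotient singularities and $\bar D+\lfloor\bar\Delta\rfloor$ is smooth. Hence $\ko_{D^\nu}/\ko_D$ is a subsheaf of $\kq$ with finite support. It is zero because $X$ is $S_2$.
\end{proof}

\begin{lem}\label{lem: section}
For $k\geq a$, a general element of $R_k$ does not vanish identically on any stratum.
\end{lem}
\begin{proof}
By \eqref{eq: vanishing} it suffices to show $H^0(W,kL)\neq0$ for each minimal stratum $W$. This is clear for a point. If $W$ is a curve, it is smooth by Lemma~\ref{lem: local}, say of genus $\gamma$. Adjunction on $\bar X$ and the Hurwitz formula give $(K_X+\Delta)\cdot W\geq2\gamma-2$. So $kL\cdot W\geq\max\{1,2\gamma-1\}$, and Riemann--Roch gives a section. If $W$ is a surface, then $W=X$ and $(X,\Delta)$ is klt. In this case we apply \cite[Theorem~3.1(1)]{Kaw00}: on a klt surface pair, a nef Cartier divisor $M$ with $M-(K_X+\Delta)$ nef and big has a nonzero section.
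\end{proof}

\subsection{Normal generation and curves}\label{sec: curves}
Curves are projective Cohen--Macaulay schemes of pure dimension one. A \emph{subcurve} is a nonempty closed subscheme which is again a curve, and $p_a(B)=1-\chi(\ko_B)$. By \cite[Theorem~1.1]{CFHR99}, a line bundle on a curve is globally generated if its degree on every subcurve $B$ is at least $2p_a(B)$.

In this subsection $C$ is a curve with $h^0(\ko_C)=1$ which has only finitely many subcurves. The latter holds if $C$ is reduced, or if it lies on a surface which is smooth at the generic points of $C$. For numerically connected curves on a smooth surface, Proposition~\ref{prop: curve} below is due to Franciosi \cite{Fra04}. We follow his idea of splitting the line bundle into two general summands.

\begin{lem}\label{lem: general bundle}
Let $x\in C$, let $P$ be a connected component of $\Pic C$, and let $k\geq1$. Assume that $\chi(F|_B)\geq k$ for all $F\in P$ and all subcurves $B$. Then $\{F\in P: H^1(C,\gm_x\otimes F)\neq0\}$ has codimension at least $k$.
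\end{lem}
\begin{proof}
Let $T$ be an irreducible component of this closed set, and write $\kf_B=\gm_x\ko_B\otimes F$. Choose a minimal subcurve $B$ such that $H^1(\kf_B)\neq0$ for all $F\in T$, and let $F\in T$ be general. Then $H^1(\kf_{B'})=0$ for each of the finitely many subcurves $B'\subsetneq B$.

By duality there is a nonzero map $\varphi\colon\kf_B\to\omega_B$. Let $B'$ be the subcurve defined by its annihilator. Since $\omega_B$ has no sections with finite support, $\varphi$ factors through an injection $\kf_{B'}\to\omega_{B'}$; this is the automatic adjunction of \cite[Lemma~2.4]{CFHR99}. So $B'=B$ and $\varphi$ is injective.

As $h^0(\kf_B)$ is constant on $T$ near $F$, every $\sigma\in H^0(\kf_B)$ extends to first order along every tangent vector $v\in T_FT\subseteq H^1(\ko_C)$. That is, $v\cup\sigma=0$ in $H^1(\kf_B)$. Applying $\varphi$, we see that $T_FT$ is annihilated by
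\[
 \varphi(H^0(\kf_B))\subseteq H^0(\omega_B)\subseteq H^0(\omega_C)=H^1(\ko_C)^*.
\]
This space has dimension $h^0(\kf_B)\geq\chi(\kf_B)+1\geq k$.
\end{proof}

\begin{prop}\label{prop: curve}
Let $F$ and $G$ be line bundles on $C$ with $\deg F|_B\geq p_a(B)+1$ and $\deg G|_B\geq p_a(B)$ for every subcurve $B$. Put $H=F\otimes G$. Then $H^0(H)\otimes H^0(H)\to H^0(H^{2})$ is surjective.
\end{prop}
\begin{proof}
Replace $F$ and $G$ by $F\otimes\eta$ and $G\otimes\eta^{-1}$ for a general $\eta\in\Pic^0C$. Lemma~\ref{lem: general bundle} with $k=2$ and a dimension count give $H^1(\gm_x\otimes F)=0$ for all $x\in C$. Hence $H^1(F)=0$, and $F$ is generated by two global sections. Next apply the lemma with $k=1$ at one point of each irreducible component of $C$. We find that $H^1(G)=0$ and that $G=\ko_C(Z)$ for an effective Cartier divisor $Z$.

The exact sequence $0\to G\to H^{\oplus2}\to H\otimes F\to0$ shows that $H^0(F)\cdot H^0(H)=H^0(H\otimes F)$. After multiplying by an equation of $Z$, this says that the image of our map contains $H^0(H^2(-Z))$. The image also maps onto $H^0(H^2|_Z)$, because $H^1(F)=0$ makes $H^0(H)\to H^0(H|_Z)$ surjective.
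\end{proof}

\section{Two multiplication maps}
\subsection{Restriction to a curve}
Fix $s\in R_a$ as in Lemma~\ref{lem: section}, and let $C\in|aL|$ be its zero scheme. It misses $\Sigma$ and contains no component of $D$. By \eqref{eq: Kodaira} we have $h^0(\ko_C)=1$, so Section~\ref{sec: curves} applies to $C$.

\begin{prop}\label{prop: genus}
Every subcurve $B\subseteq C$ satisfies $p_a(B)\leq aL\cdot B$.
\end{prop}
\begin{proof}
We work on $S$, put $H=f^*C$, and write $N$ also for $f^*N$. No component of $H$ lies in $D_S$ or has coefficient one in $\Theta$, because $C$ contains no slc centre. We first claim that
\begin{equation}\label{eq: phi}
 \phi(G):=(K_S+D_S+G-2H)\cdot G<0\quad\text{for all integral divisors }0<G\leq H.
\end{equation}
Let $G$ be a minimal counterexample, and let $F$ be a prime component of $G$. If $G\neq F$, then
\[
 1\leq\phi(G)-\phi(G-F)=2(K_S+D_S+G-H)\cdot F-(K_S+D_S+F)\cdot F.
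\]
Since $(K_S+D_S+F)\cdot F\geq-2$, integrality gives
\begin{equation}\label{eq: minimal}
 (K_S+D_S+G-H)\cdot F\geq0.
\end{equation}
If $G=F$, the left side of \eqref{eq: minimal} is $\phi(F)+H\cdot F$, so the inequality holds as well.

By \eqref{eq: Theta} we have $K_S+D_S+G-H\equiv G-\Theta-N$. Write $\Theta=\Theta_1+\Theta_2$, where $\Theta_1$ is the part supported on $G$, and put $P=G-\Theta_1$. Then $0\leq P\leq G$, and $P$ has the same support as $G$. By \eqref{eq: minimal}, $P\cdot F\geq(\Theta_2+N)\cdot F\geq0$ for every component $F$ of $P$. So $P$ is nef, and therefore $P\cdot G\leq P\cdot H\leq G\cdot H$. It follows that
\[
 0\leq\phi(G)=(P-\Theta_2-N-H)\cdot G\leq-N\cdot G.
\]
Hence $G$ is $g$-exceptional, and so is the nonzero nef divisor $P$. This is impossible, and \eqref{eq: phi} is proved.

Now let $\bar B\leq\pi^*C$ be the Weil divisor corresponding to $B$, and put $\ki=\ko_{\bar X}(-\bar B)$. Let $G\leq H$ be the largest divisor with $\ki\ko_S\subseteq\ko_S(-G)$. Then $g_*\ko_S(-G)=\ki$, and $-G$ is $g$-nef. The singularities of $\bar X$ on $\bar B$ are rational. So near $\bar B$ the sheaf $\ko_S(-G)$ is $g$-generated and has no higher direct image \cite[Theorem~12.1]{Lip69}. Thus $\ki\ko_S=\ko_S(-G)$ and
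\[
 \chi(\ko_{\bar B})=\chi(\ko_G)=-\tfrac12(K_S+G)\cdot G.
\]

The cokernel of $\ko_B\subseteq\pi_*\ko_{\bar B}$ is the quotient of $\kq$ by the image of $\pi_*\ki$. We compute its length at $x\in D\cap C$ using Lemma~\ref{lem: local}. Near $C$ we have $D_S\cong\bar D$, and $\ki\ko_{\bar D}$ is the ideal of $G|_{D_S}$. If $x$ has two preimages, at which $G|_{D_S}$ has multiplicities $\alpha$ and $\beta$, the length is $\min\{\alpha,\beta\}$. If it has one preimage, with multiplicity $\alpha$, then the completion of $\kq$ is $\IC[[u]]/\IC[[u^2]]$ and the length is $\lfloor\alpha/2\rfloor$. So the total length is at most $\frac12D_S\cdot G$. By \eqref{eq: phi},
\[
 2p_a(B)-2\leq(K_S+D_S+G)\cdot G<2H\cdot G=2aL\cdot B.\qedhere
\]
\end{proof}

\begin{cor}\label{cor: curve}
For $m\geq2a+1$ we have $R_{2m}=R_mR_m+sR_{2m-a}$.
\end{cor}
\begin{proof}
The map $R_m\to H^0(C,mL)$ is onto by \eqref{eq: vanishing}. Apply Proposition~\ref{prop: curve} to $F=\ko_C((m-a)L)$ and $G=\ko_C(aL)$.
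\end{proof}

\subsection{Restriction to points}
In view of Corollary~\ref{cor: curve} we would like to know that $R_{m-a}R_m=R_{2m-a}$. The obstruction will be carried by a union of components of $X$, and it matters that such a union need not be $S_2$.

Let $Y$ be a nonempty reduced union of irreducible components of $X$. Let $E\subseteq D$ be the union of the curves along which $Y$ meets the remaining components, and let $Y'\to Y$ be the $S_2$-hull. The surface $Y'$ is slc for the boundary induced by $E+\Delta|_Y$, and its log canonical divisor is the pullback of $K_X+\Delta$. We define
\begin{gather}
 e(Y)=L\cdot E,\qquad \eps(Y)=\operatorname{length}(\ko_{Y'}/\ko_Y),\notag\\
 \kappa(Y)=(aL-K_{Y'})\cdot L=N\cdot L\cdot Y+L\cdot\Delta|_Y+e(Y).\label{eq: kappa}
\end{gather}
Riemann--Roch on $Y'$ reads
\begin{equation}\label{eq: RR}
 \chi(Y',kL)=\chi(\ko_{Y'})+\tfrac12k\,(kL-K_{Y'})\cdot L.
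\end{equation}

\begin{lem}\label{lem: eps}
We have $2\eps(Y)\leq(a+1)e(Y)$. If $\eps(Y)>0$, then $E$ is singular.
\end{lem}
\begin{proof}
Let $k_x$ be the number of points of $Y'$ over $x\in Y$. Since $Y$ is seminormal, $\eps(Y)=\sum_x(k_x-1)$.

Consider the graph whose vertices are the analytic branches of $X$ at $x$, and whose edges are the branches of $D$ lying on two of them. It is connected because $X$ is $S_2$. Each vertex has valence at most two, so the graph is a path or a cycle. The vertices belonging to $Y$ span a subgraph with $k_x$ connected components. Hence there are at least $k_x-1$ strings of other vertices which are joined to this subgraph at both ends. They give at least $2(k_x-1)$ branches of $E$ at $x$, which proves the second claim.

The vertices in these strings have valence two. So the different, computed on the side away from $Y$, has coefficient one on each of the branches just found. Suppose that $r_j$ of these branches, counted over all $x$, belong to the component $E_j$ of $E$. Adjunction gives
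\[
 r_j-2\leq(K_X+\Delta)\cdot E_j<aL\cdot E_j.
\]
Thus $r_j\leq aL\cdot E_j+1\leq(a+1)L\cdot E_j$. Now sum over $j$.
\end{proof}

We call an integer $b>a$ \emph{good} if $bL$ is globally generated and
\begin{equation}\label{eq: good}
 \left(b-\tfrac a2\right)\kappa(Y)>2+\eps(Y)\qquad\text{for all }Y.
\end{equation}

\begin{prop}\label{prop: points}
If $b$ is good, then $R_bR_n=R_{b+n}$ for $n=a+b$ and for all $n\geq2a+b$.
\end{prop}
\begin{proof}
Suppose that a linear form $\lambda\neq0$ on $R_{b+n}$ vanishes on $R_bR_n$. We extend scalars to the function field of $R_b\times R_b$, which does not change the dimensions of cohomology groups. Let $(t_1,t_2)$ be the generic pair of sections, and put $T=\{t_1=0\}$ and $\Gamma=\{t_1=t_2=0\}$. Since $bL$ is globally generated, these schemes are the generic fibres over $R_b\times R_b$ of two vector bundles on $X$. So they are reduced, as are their intersections with unions of components of $X$. Moreover, the finite scheme $\Gamma$ has exactly one point for each component of $X$. By Bertini's theorem, $T$ meets each component in a geometrically integral curve.

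By the Koszul complex and the vanishing of $H^1(X,(n-b)L)$, the elements of $R_{b+n}$ which vanish on $\Gamma$ are those of $t_1R_n+t_2R_n$. Hence $\lambda$ comes from a linear form on $H^0(\Gamma,(b+n)L)$, again denoted by $\lambda$. Let $Y_0$ be the union of the components of $X$ at whose point $\lambda$ is nonzero. Let $B$ be a connected component of $T\cap Y_0$. Then $B=T\cap Y$ for a union of components $Y$, and $h^0(\ko_B)=h^0(\ko_Y)=1$.

Put $\Gamma_Y=\Gamma\cap Y$. Its coordinate ring is a product of fields, and $\lambda$ is nonzero on each factor. So $\lambda$ defines a perfect pairing between $H^0(\Gamma_Y,bL)$ and $H^0(\Gamma_Y,nL)$. By \eqref{eq: vanishing}, the maps $R_b\to H^0(Y,bL)$ and
\[
 R_n\to H^0(Y_0,nL)\to H^0(T\cap Y_0,nL)
\]
are onto, and a section on $B$ extends by zero to $T\cap Y_0$. Therefore the images of $H^0(Y,bL)$ and of $H^0(B,nL)$ are orthogonal under this pairing. The first has dimension at least $h^0(Y,bL)-2$. The second has codimension at most $h^1(B,(n-b)L)$. We obtain
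\[
 h^0(Y,bL)-2\leq h^1(B,(n-b)L)\leq h^1(B,aL)=h^2(Y,(a-b)L).
\]
For $n\geq2a+b$, the middle inequality comes from multiplication by an element of $R_{n-a-b}$ as in Lemma~\ref{lem: section}. The equality follows from \eqref{eq: vanishing}.

Now $h^0(Y,bL)=\chi(Y',bL)-\eps(Y)$ by \eqref{eq: vanishing}. On the other hand, \eqref{eq: Kodaira} on $Y'$ gives $h^2(Y,(a-b)L)=h^2(Y',(a-b)L)=\chi(Y',(a-b)L)$. By \eqref{eq: RR},
\[
 2+\eps(Y)\geq\chi(Y',bL)-\chi(Y',(a-b)L)=\left(b-\tfrac a2\right)\kappa(Y),
\]
which contradicts \eqref{eq: good}.
\end{proof}

\begin{cor}\label{cor: criterion}
Let $m\geq2a+1$ be good. Then $mL$ is normally generated if $R_mR_m=R_{2m}$, and this equality holds if $m-a$ is good.
\end{cor}
\begin{proof}
Proposition~\ref{prop: points} gives $R_mR_{km}=R_{(k+1)m}$ for $k\geq2$, whence the first claim. If $m-a$ is good, it also gives $sR_{2m-a}=(sR_{m-a})R_m\subseteq R_mR_m$, and we conclude by Corollary~\ref{cor: curve}.
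\end{proof}

\section{The non-Gorenstein case}
In this section $a=1$, which is the situation of Theorem~\ref{thm: B}. For klt pairs, part $(i)$ below is \cite[Theorem~3.1(2)]{Kaw00}.

\begin{prop}\label{prop: a=1}
Assume that $L-(K_X+\Delta)$ is ample.
\begin{enumerate}
\item $bL$ is globally generated for $b\geq2$.
\item Every $b\geq3$ is good.
\item If $2$ is not good, then there is a $Y$ with $\kappa(Y)=2$ and $e(Y)=\eps(Y)=1$.
\item If $\Delta$ is reduced and $L=I(K_X+\Delta)$ with $I\geq3$, then $2$ is good.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition~\ref{prop: genus} and the criterion recalled in Section~\ref{sec: curves}, $bL|_C$ is globally generated. Its sections lift to $X$ because $H^1(X,(b-1)L)=0$, and $s^b$ has no zeros outside $C$. This proves $(i)$.

By \eqref{eq: kappa} and \eqref{eq: RR}, $\kappa=\kappa(Y)$ is an even integer greater than $e(Y)$. So Lemma~\ref{lem: eps} gives
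\[
 2+\eps(Y)\leq2+e(Y)\leq\kappa+1\leq\tfrac32\kappa.
\]
Hence \eqref{eq: good} can only fail if $b=2$ and all three inequalities are equalities. This proves $(ii)$ and $(iii)$.

In the situation of $(iv)$, the divisor $K_{\bar X}+\bar D+\bar\Delta$ is integral, so $(K_X+\Delta)\cdot L\cdot Y$ is a positive integer. Therefore $\kappa(Y)-e(Y)\geq N\cdot L\cdot Y\geq I-1\geq2$, which excludes the case in $(iii)$.
\end{proof}

\section{The Gorenstein case}
\subsection{Reduction to volume one}
Let now $(X,\Delta)$ be stable of index one, $L=K_X+\Delta$ and $a=2$.

\begin{prop}\label{prop: a=2}
Every $b\geq4$ is good. So is $b=3$, unless $\Delta=0$ and $K_X^2=1$.
\end{prop}
\begin{proof}
The divisor $bL$ is globally generated for $b\geq4$ by \cite[Theorem~24]{LR14}. By the second main theorem of \cite{LR26}, $3L$ is globally generated unless $\Delta=0$ and $K_X^2=1$. Here $N=L$, so \eqref{eq: kappa} and Lemma~\ref{lem: eps} give
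\[
 2\kappa(Y)-\eps(Y)\geq2L^2\cdot Y+2L\cdot\Delta|_Y+\tfrac12e(Y)\geq2.
\]
Thus \eqref{eq: good} can only fail if $b=3$, $L^2\cdot Y=1$, $\Delta|_Y=0$ and $e(Y)=0$. The last condition forces $Y=X$, since $X$ is connected in codimension one.
\end{proof}

The rest of this section is devoted to the remaining case.

\begin{thm}\label{thm: volume one}
If $X$ is a Gorenstein stable surface with $K_X^2=1$, then $R_5R_5=R_{10}$.
\end{thm}

We abbreviate $K=K_X$ and $\chi=\chi(\ko_X)$. The surface $X$ is irreducible. By \cite[Theorem~2.2]{FPR17} we have $0\leq\chi\leq3$, and $q(X)=0$ if $\chi>0$. We go through these cases in turn.

\subsection{Surfaces with \texorpdfstring{$\chi=2$ or $3$}{chi = 2 or 3}}
The canonical rings are determined in \cite[Theorem~3.3]{FPR17}. Call a monomial of degree $10$ \emph{split} if it is a product of two monomials of degree $5$.

For $\chi=3$ there are generators $x_0,x_1,y,z$ of degrees $1,1,2,5$, and a relation of degree $10$ in which $y^5$ occurs. Every other monomial of degree $10$ is split, so $R_5R_5=R_{10}$.

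For $\chi=2$ there are generators $x,y_1,y_2,z_1,z_2$ of degrees $1,2,2,3,3$, and relations of degree $6$
\[
 z_i^2+z_{3-i}\,x\,a_i(x,y_1,y_2)+b_i(x,y_1,y_2)=0\qquad(i=1,2).
\]
The binary cubics $c_i=b_i(0,y_1,y_2)$ are coprime. The monomials which are not split are the $xz_iz_jz_k$ and the quintic monomials in $y_1,y_2$. The former contain a factor $z_i^2$, so the relations express them by split monomials. The relations also express each $c_iy_jy_k$ by split monomials. These products span all binary quintics, so again $R_5R_5=R_{10}$.

\subsection{Stable Godeaux surfaces}
Let $\chi=1$. Then $R_1=0$, $\dim R_2=2$, $\dim R_3=4$, and $H^1(X,kK)=0$ for all $k$. We need to understand the base scheme $Z$ of $|3K|$. The next two lemmas extend to stable surfaces what Miyaoka \cite{Miy76} and Reid \cite{Rei78} found in the smooth case.

\begin{lem}\label{lem: Godeaux}
\begin{enumerate}
\item A Cartier divisor $M\equiv K$ has $h^0(M)\leq1$.
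\item No three distinct effective Cartier divisors $B_i\equiv K$ have a common point.
\item The pencil $|2K|$ has finite base locus.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ By \eqref{eq: vanishing}, $h^0(2M)=\chi(2K)=2$, whereas $h^0(M)\geq2$ would give $h^0(2M)\geq3$.

$(ii)$ The $B_i$ have degree one, so they are integral. If they had a common point, then $B_2$ and $B_3$ would both cut out this reduced point on $B_1$. So $\ko_{B_1}(B_2-B_3)$ would be trivial. Its section lifts to $X$ by \eqref{eq: Kodaira}. Hence $B_2\sim B_3$, contrary to $(i)$.

$(iii)$ Otherwise a general $C\in|2K|$ is the sum of a fixed curve $F$ and a moving curve $M$, both integral and of degree one. By Lemma~\ref{lem: section}, $C$ contains no slc centre. The divisor $\Theta$ in \eqref{eq: Theta} is integral, so it is zero near $f^{-1}(C)$.

The strict transform $\tilde M\subset S$ moves in a pencil, and $\tilde M^2\in\{0,1\}$ by the Hodge index theorem. The moving part of $\tilde M|_{D_S}$ is pulled back from $D^\nu$, so it has even degree. Let $\beta$ be the degree of the fixed part. The base scheme of the pencil has length $\tilde M^2$, and $D_S$ is smooth near $\tilde M$, so $\beta\leq\tilde M^2$. Moreover $\tilde M^2+\beta$ is odd, because $(K_S+D_S)\cdot\tilde M=1$. Hence $\tilde M^2=1$ and $\beta=0$.

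It follows that $\tilde M\equiv f^*K$, so $M$ avoids the isolated singularities of $X$. As $\beta=0$, it also avoids the finite set $F\cap D$, so it agrees with $C$ near each point of $M\cap D$. Thus $M$ is a moving Cartier divisor with $M\equiv K$, contrary to $(i)$.
\end{proof}

\begin{lem}\label{lem: base points}
If $C\in|2K|$ contains a point $z\in Z$, then $C=B+B'$, where $B$ and $B'$ are integral Cartier divisors of genus two, numerically equivalent to $K$, which meet only at $z$. The scheme $Z$ is reduced, has at most two points, and is disjoint from the base locus of $|2K|$.
\end{lem}
\begin{proof}
We have $\omega_C=\ko_C(3K)$, $R_3\cong H^0(\omega_C)$, $h^0(\ko_C)=1$ and $h^1(C,2K)=h^0(C,K)=0$. The canonical system of an integral Gorenstein curve of genus at least two is free \cite[Theorem~1.6]{Har86}. Since $p_a(C)=4$, the curve $C$ is not integral.

Let $B$ be a reduced irreducible component of $C$ through $z$, and let $B'\subset C$ be the residual curve. Both are integral of degree one, and for the moment $B'=B$ is allowed. Their ideals in $\ko_C$ are $\omega_{B'}(-3K)$ and $\omega_B(-3K)$, respectively. The sequence
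\[
 0\to\omega_{B'}\to\omega_C\to\ko_B(3K)\to0
\]
induces an isomorphism $H^1(\omega_{B'})\cong H^1(\omega_C)$. So $R_3\to H^0(B,3K)$ is onto, and $z$ is a base point of $\ko_B(3K)$. By duality there is an injection $\gm_z\ko_B(3K)\to\omega_B$, whence $3-p_a(B)\leq p_a(B)-1$. On the other hand $H^1(B,2K)=0$, and $H^0(B,2K)\neq0$ by Lemma~\ref{lem: Godeaux}$(iii)$, so $p_a(B)\leq2$. Thus $p_a(B)=2$ and the injection is an isomorphism. In particular $\mathcal End(\gm_z\ko_B)=\mathcal End(\omega_B)=\ko_B$, so $B$ is smooth at $z$. Hence $B$ is Gorenstein and
\begin{equation}\label{eq: ideal}
 \ki_{B'}/\ki_C\cong\ko_B(-z).
\end{equation}

Suppose that $B'=B\subseteq D$. The curve $D$ is analytically a union of coordinate axes \cite[Lemma~29]{LR14}, so the Gorenstein curve $B$ is nodal. By \cite[Lemma~30]{LR14}, $K\cdot B\geq2g(B^\nu)-2+r$, where $r$ counts the branches of $B$ at singular points of $D$. This gives $1\geq2p_a(B)-2=2$, a contradiction.

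Suppose that $B'=B\not\subseteq D$. Then multiplication gives a nonzero map
\[
 (\ki_B/\ki_C)^{\otimes2}\to\ki_C/\ki_B\ki_C=\ko_B(-2K).
\]
By \eqref{eq: ideal} both sides are line bundles of degree $-2$ on $B$, so the map is an isomorphism. Hence $\ki_B^2=\ki_C$, and $B\equiv K$ is Cartier with $\ko_B(B)=\ko_B(z)$. Since $q(X)=0$ we get $h^0(\ko_X(B))\geq2$, contrary to Lemma~\ref{lem: Godeaux}$(i)$.

So $B'\neq B$. By \eqref{eq: ideal}, $B\cap B'$ is a Cartier divisor on $B$ linearly equivalent to $z$, hence equal to $z$. Then what we proved for $B$ holds for $B'$ as well, and $C$ has a node at $z$. Locally at $z$, the surface is thus a one-parameter deformation $xy=t^k$ of the node $C=\{t=0\}$, where $1\leq k\leq\infty$ and $t^\infty=0$. For Mumford's intersection product on $\bar X$ this gives $B\cdot B'=1/k$ and $B^2=B'^2=2-1/k$. By the Hodge index theorem, $k=1$ and $B\equiv B'\equiv K$. So $X$ is smooth at $z$, and $B$ and $B'$ are Cartier.

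The subspaces $H^0(\omega_B)$ and $H^0(\omega_{B'})$ of $H^0(\omega_C)$ generate $\gm_z\omega_C$ at $z$, and $t\in\gm_z^2$. So $Z$ is reduced. If $z$ were a base point of $|2K|$, a second member of the pencil would split in the same way, contrary to Lemma~\ref{lem: Godeaux}$(ii)$. Finally, three points of $Z$ would give three members $B_i+B_i'$ of the pencil without common components. The point $B_1\cap B_2$ would then lie on $B_3$ or $B_3'$, which is excluded for the same reason.
\end{proof}

\begin{lem}\label{lem: R3R5}
A linear form $\mu$ on $R_8$ which vanishes on $R_3R_5$ is a combination of evaluations at points of $Z$.
\end{lem}
\begin{proof}
Choose a basis $t_1,\dots,t_4$ of $R_3$ such that $\Gamma=\{t_1=t_2=0\}$ is finite. By the Koszul complex, $H^0(\ki_\Gamma(kK))=t_1R_{k-3}+t_2R_{k-3}$ for all $k$. So $\mu$ comes from a linear form on $H^0(\Gamma,8K)$. Since $\omega_\Gamma=\ko_\Gamma(7K)$, we may regard this form as a section $\mu\in H^0(\Gamma,-K)$.

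On $T=\{t_1=0\}$ we have $\omega_T=\ko_T(4K)$, and all maps $R_k\to H^0(T,kK)$ are onto. By Serre duality on $T$, the sections in $H^0(\Gamma,2K)$ which annihilate $R_5$ are therefore the restrictions of elements of $R_2$. Hence $\mu t_3=u_3|_\Gamma$ and $\mu t_4=u_4|_\Gamma$ with $u_3,u_4\in R_2$. Then $t_4u_3-t_3u_4$ vanishes on $\Gamma$, so it lies in $t_1R_2+t_2R_2$.

By Lemma~\ref{lem: Godeaux}$(iii)$, the kernel of $R_3\otimes R_2\to R_5$ is isomorphic to $R_1=0$. So $u_3=u_4=0$. Thus $\mu$ is annihilated by the ideal of $Z$, which is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: volume one} for $\chi=1$]
Let $\lambda$ be a linear form on $R_{10}$ which vanishes on $R_5R_5$. For $s\in R_2$, Lemma~\ref{lem: R3R5} applies to the form $\lambda_s(u)=\lambda(su)$ on $R_8$. If $Z=\emptyset$, then $\lambda_s=0$, and $\lambda=0$ by Corollary~\ref{cor: curve}.

Otherwise $Z=\{z_1\}$ or $Z=\{z_1,z_2\}$. Choose a basis $s_1,s_2$ of $R_2$ with $s_i(z_i)=0$ for each $z_i\in Z$, and let $B_i+B_i'$ be the corresponding curves. Write $\lambda_{s_1}=c_1\operatorname{ev}_{z_1}+c_2\operatorname{ev}_{z_2}$, omitting the second term if $Z=\{z_1\}$. Since $s_1s_2$ vanishes on $Z$, we have
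\[
 c_1s_2(z_1)^4=\lambda(s_1s_2^4)=\lambda_{s_2}(s_1s_2^3)=0,
\]
so $c_1=0$.

If $z_2$ exists, then $5K-B_1$ has degree $4=2p_a(B_2)$ on $B_2$, so it is globally generated there. Its sections lift from $B_2$ to $X$ by \eqref{eq: vanishing}. The same holds for $5K-B_1'$. So there are sections $h$ and $h'$ of these two divisors which do not vanish at $z_2$. Then $hh'\in R_8$ and $s_1hh'\in R_5R_5$, which gives $c_2=0$.

Thus $\lambda$ vanishes on $s_1R_8$. The subcurves of $B_1+B_1'$ satisfy $p_a(B)=2K\cdot B$. So Proposition~\ref{prop: curve} gives $R_{10}=R_5R_5+s_1R_8$, and $\lambda=0$.
\end{proof}

\subsection{The two surfaces with \texorpdfstring{$\chi=0$}{chi = 0}}
By \cite[Theorem~A]{FPR15} there are two such surfaces, $X_{0.1}$ and $X_{0.2}$; see also \cite[Section~4.3]{LR26}. In both cases $\bar X=\IP^2$, and $\bar D$ consists of four general lines $\ell_i=\{x_i=0\}$. We write $(ij)$ for the node $\ell_i\cap\ell_j$, and $P_{ij}$ for the same point considered on $\ell_i$. The involution $\tau$ exchanges $\ell_1$ with $\ell_2$ and $\ell_3$ with $\ell_4$, and it is given by
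\begin{align*}
 (P_{12},P_{13},P_{14})&\mapsto(P_{23},P_{21},P_{24})&&\text{for }X_{0.1},\\
 (P_{12},P_{13},P_{14})&\mapsto(P_{23},P_{24},P_{21})&&\text{for }X_{0.2},\\
 (P_{31},P_{32},P_{34})&\mapsto(P_{41},P_{43},P_{42})&&\text{for both.}
\end{align*}
All six nodes map to one point $p\in\Sigma$. The curve $D$ has two components, each of degree one and arithmetic genus two, and $p_a(D)=4$.

\begin{proof}[Proof of Theorem~\ref{thm: volume one} for $\chi=0$]
Let $A_k$ be the space of forms of degree $k$ on $\IP^2$, and put $w=x_1x_2x_3x_4$. We view $R_k$ as the subspace of $A_k$ defined by the descent condition of Section~\ref{sec: gluing}. Proposition~\ref{prop: curve} for $D$, together with \eqref{eq: vanishing}, gives $R_{10}=R_5R_5+wA_6$. So we have to show that
\[
 J=\{h\in A_6: wh\in R_5R_5\}
\]
is all of $A_6$. Let $A_k^{(ij)}\subset A_k$ consist of the forms vanishing at $(ij)$, and put
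\[
 U=\{u\in A_3^{(12)}:x_3x_4u\in R_5\},\qquad V=\{v\in A_3^{(34)}:x_1x_2v\in R_5\}.
\]
Then $UV\subseteq J$.

For $u\in A_{k+1}^{(12)}$ write $u|_{\ell_1}=x_2g_1$ and $u|_{\ell_2}=x_1g_2$. The map $u\mapsto(g_1,\tau^*g_2)$ is onto the pairs of forms of degree $k$ on $\ell_1$, and its kernel is $x_1x_2A_{k-1}$. The cubics $x_2x_3x_4|_{\ell_1}$ and $x_1x_3x_4|_{\ell_2}$ correspond under $\tau$ up to a scalar. Hence $U$ is the preimage of the pairs $(g,cg)$, where $c\neq0$ is fixed and $g$ runs through all quadrics on $\ell_1$.

We claim that $A_1U=A_4^{(12)}$. The left side contains $x_1x_2A_2$. Multiplying $U$ by $x_2$ and $x_1$ yields all pairs of cubics such that the first vanishes at $P_{12}$ and the second at $\tau(P_{21})$. These two points are distinct, so multiplying $U$ by $x_3$ yields arbitrary values there. This proves the claim, and in the same way $A_1V=A_4^{(34)}$. Since $x_1x_2A_1\subset U$ and $x_3x_4A_1\subset V$, we obtain
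\[
 UV\supseteq x_1x_2A_4^{(34)}+x_3x_4A_4^{(12)}.
\]
The right side is the space of all sextics through the six nodes, because $(13)$, $(14)$, $(23)$, $(24)$ form the complete intersection $x_1x_2=x_3x_4=0$.

It remains to see that $J$ takes arbitrary values at the nodes. The quadric $g$ takes arbitrary values at $P_{12},P_{13},P_{14}$. So the values of $U$ at $(13)$, $(14)$, $(23)$, $(24)$ are subject to a single relation, which makes two of them proportional with a nonzero factor. The two nodes concerned are $(14),(24)$ for $X_{0.1}$ and $(13),(24)$ for $X_{0.2}$. For $V$ they are $(13),(14)$ on both surfaces. As the pairs for $U$ and $V$ differ, $UV$ takes arbitrary values at these four nodes, while it vanishes at $(12)$ and $(34)$. Finally, choose $h\in R_5$ with $h(p)\neq0$. Since $wA_1\subset R_5$, we have $hA_1\subseteq J$, and $hA_1$ takes arbitrary values at $(12)$ and $(34)$.
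\end{proof}

\section{Proofs of the main results}
\subsection{Proof of Theorem~\ref{thm: A}}
Let $L=I(K_X+\Delta)$. If $I\geq2$, then $m$ and $m-1$ are good by Proposition~\ref{prop: a=1}$(ii)$ and $(iv)$, and Corollary~\ref{cor: criterion} applies. If $I=1$, then $m$ is good by Proposition~\ref{prop: a=2}. So is $m-2$, unless $m=5$, $\Delta=0$ and $K_X^2=1$. In that case Theorem~\ref{thm: volume one} supplies the equality needed in Corollary~\ref{cor: criterion}.\qed

\subsection{Proof of Theorem~\ref{thm: B}}
For $m\geq4$, combine Proposition~\ref{prop: a=1}$(ii)$ with Corollary~\ref{cor: criterion}. The same argument covers $m=3$ if $2$ is good. If it is not, Proposition~\ref{prop: a=1}$(iii)$ gives a union of components $Y$ with $e(Y)=\eps(Y)=1$. Then $E$ has degree one, and it is singular by Lemma~\ref{lem: eps}.\qed

\section{Examples showing that the bounds are sharp}\label{sec: examples}
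The first example realises the configuration in Proposition~\ref{prop: a=1}$(iii)$. It is a union of two K3 surfaces; compare the reducible surfaces of index two in \cite{CFPR24}.

\begin{exam}[Index two]
Let $Q\subset\IP^2$ be the quintic defined by
\[
 F=x_0^2x_1^2(x_0+x_1)+x_2^2G,
\]
where $G$ is a general cubic, and let $\ell=\{x_2=0\}$. Then $Q+\ell$ has ordinary triple points at $p_0=(1:0:0)$ and $p_1=(0:1:0)$, a node at $p_2=(1:-1:0)$, and no other singularities. Put
\[
 Y_1=\{z^2=x_2F\}\subset\IP(1,1,1,3),\qquad E_1=\{x_2=z=0\}\cong\ell.
\]
Here $K_{Y_1}\sim0$ and $2E_1\in|\ko(1)|$. The divisor $K_{Y_1}+E_1$ is the pullback of $K_{\IP^2}+\ell+\frac12Q$. So $(Y_1,E_1)$ is log canonical, with different $p_0+p_1+\frac12p_2$.

Let $Y_2$ be obtained from an elliptic K3 surface with $24$ nodal fibres by contracting a section, and let $E_2$ be the image of a nodal fibre. Then $(Y_2,E_2)$ is log canonical, and $2(K_{Y_2}+E_2)$ is ample and Cartier. The different on $E_2^\nu\cong\IP^1$ is $q_0+q_1+\frac12q_2$, where $q_0,q_1$ lie over the node and $q_2$ over the $A_1$ point.

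Gluing $E_1$ to $E_2^\nu$ by $p_i\mapsto q_i$ gives a stable surface $X$ with $K_X^2=1$. The residue of a local generator of $2(K_{Y_2}+E_2)$ lifts from $E_1$ to a local generator of $2(K_{Y_1}+E_1)$, and together they descend to a local generator of $2K_X$. Since $K_X\cdot D=\frac12$, the index is exactly two. Put $L=2K_X$.

The image $Y\subset X$ of $Y_1$ is seminormal, so it is $Y_1$ with $p_0$ and $p_1$ identified. Thus $H^0(Y,kL)$ is the hyperplane in $H^0(Y_1,\ko(k))$ given by one linear relation between the values at $p_0$ and $p_1$. The coordinate $z$ vanishes at both points. Writing $A_3$ for the cubics in $x_0,x_1,x_2$, we get
\[
 H^0(Y,3L)=\IC z\oplus V,\qquad zA_3\subset H^0(Y,6L),
\]
where $V\subset A_3$ is a hyperplane. The products of sections of $3L|_Y$ span a space which meets $zA_3$ only in $zV$. As $R_6\to H^0(Y,6L)$ is onto by \eqref{eq: vanishing}, we conclude that $R_3R_3\neq R_6$. So $3IK_X$ is not normally generated.
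\end{exam}

\begin{exam}[Odd index]
Let $I=2r+1\geq3$. Consider a cusp singularity whose minimal resolution has as exceptional divisor a nodal rational curve $E_0$ with $E_0^2=-(r+1)$. Isolated singularities are algebraic \cite[Theorem~3.8]{Art69}, so this cusp is the only singularity of some projective surface $T$.

On the minimal resolution of $T$ blow up the node of $E_0$. Then, $r-1$ times, blow up a point where the latest exceptional curve meets the strict transform of $E_0$. The result is a cycle of smooth rational curves $E_0,E_1,\dots,E_r$ with self-intersections $-(I+3),-2,\dots,-2,-1$. Contracting the chain $E_0,\dots,E_{r-1}$ gives a projective surface $X_0\to T$ with one cyclic quotient singularity. By adjunction, the log discrepancy of $E_j$ is $(2j+1)/I$ for $0\leq j<r$. So $X_0$ has index $I$. The image $B$ of $E_r$ is an integral curve with two branches at the singular point, and
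\[
 K_{X_0}\cdot B=-1+\Bigl(1-\frac1I\Bigr)+\Bigl(1-\frac{2r-1}I\Bigr)=\frac1I.
\]

As $B$ is the only curve contracted by $X_0\to T$, the divisor $K_{X_0}+M$ is ample when $M$ is the pullback of a sufficiently ample divisor on $T$. Let $X\to X_0$ be the double cover branched along a general member of $|2M|$. Then $X$ is a normal stable surface of index $I$. The cover splits over $B$, so $X$ contains a singular integral curve on which $2IK_X$ has degree two. An integral conic is smooth, so $2IK_X$ is not very ample.
\end{exam}

\end{document}
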